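\documentclass[twocolumn,amsmath,amssymb,aps,prl,10pt]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}
\title{Second-order dephasing sets the exponent of entanglement growth in disordered chains with long-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider fermions on a disordered chain with a weak interaction $V/r^p$, prepared in a density wave. First-order dephasing has been argued to make the half-chain entropy grow as $t^{1/(p+1)}$. We prove that the entropy instead stays polylogarithmic on time scales below $V^{-2}$ and then grows as $(V^2t)^{1/(2p+3)}$, with matching upper and lower bounds on the exponent. This gives $1/5$ for Coulomb and $1/9$ for dipolar interactions. The proof treats the microscopic Hamiltonian and does not assume many-body localization. It holds for every $p>0$ and every disorder strength when $V$ is a high enough inverse power of the length. For large $p$ it holds uniformly in the length.
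\end{abstract}
\maketitle

Localization stops transport, but it need not stop the growth of entanglement. Without interactions, the half-chain entropy of a disordered chain remains bounded after a quench from a product state~\cite{ANSS}. Short-range interactions produce a logarithmic growth~\cite{ZPP,BPM}, which is explained by the dephasing of distant localized particles~\cite{SPA}.

Pino applied this picture to an interaction $V/r^p$~\cite{Pino}. At first order in $V$, a particle at distance $R$ from the cut dephases after a time $R^{p+1}/V$. Taking the entropy to be proportional to the number of dephased particles gives $S\sim (Vt)^{1/(p+1)}$. Later simulations of this and related models found algebraic growth as well~\cite{SN,DT,Deng}. The exponents proposed at strong disorder include $1/p$~\cite{SN} and $1/(p+1)$~\cite{Deng}. They rest on dephasing arguments and numerical fits, and we know of no proof of an exponent for a microscopic model of this kind.

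Here we determine the exponent for the Hamiltonian of Ref.~\cite{Pino} at weak coupling. It differs from both proposals:
\begin{equation}\label{law}
S(t)=(V^2t)^{\frac{1}{2p+3}+o(1)} .
\end{equation}
At first order all particles couple to the same few multipole moments of the other half, so their entropies do not add. The power law appears at second order, where small energy denominators give each dipole its own partner across the cut.

Both ingredients have precedents. The compression of a smooth far field underlies the fast multipole method~\cite{GR} and compact tensor representations of long-range Hamiltonians~\cite{LT}. Resonances between localized dipoles, coupled as $r^{-p-2}$, are central to the criteria for delocalization in Refs.~\cite{Burin06,Yao,Gutman}. Burin also showed that virtual processes induce long-range diagonal couplings in the XY model~\cite{Burin15}. Our contribution is Eq.~(\ref{law}) and its proof.

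\subsection{Localized fermions with power-law interactions}

The chain is $\Lambda=\mathbb Z\cap(-L,L]$, with open ends. The Hamiltonian is $H=H_0+VU$, where
\begin{align*}
H_0&=-\sum_x(c_x^\dagger c_{x+1}+c_{x+1}^\dagger c_x)+\sum_x\phi_xn_x,\\
U&=\sum_{x<y}\frac{n_xn_y}{|x-y|^p}.
\end{align*}
The $\phi_x$ are independent and uniform in $[-W,W]$. In the initial state $\Psi_0$ the even sites are filled and the odd ones are empty. We write $S(t)$ for the von Neumann entropy of the sites $x\le0$ in $e^{-iHt}\Psi_0$, and $\beta_+=\max(\beta,0)$.

\medskip
\noindent\textbf{Theorem 1.} \emph{Fix $W>0$, $p>0$, $\beta<2p+3$ and $M\ge\beta_++300$. Set $V=L^{-M}$ and $t=V^{-2}L^{\beta}$, and let $L\to\infty$. If $\beta<0$, then $S(t)\le C\ln^3L$ with probability tending to one. If $\beta>0$, then}
\[
\frac{\ln S(t)}{\ln (V^2t)}\longrightarrow\frac1{2p+3}\quad\text{\emph{in probability.}}
\]

\noindent\textbf{Theorem 2.} \emph{If also $p\ge M+\beta_++4$, the same conclusions hold for every finite chain $\Lambda'\supseteq\Lambda$, uniformly in $\Lambda'$.}
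\medskip

At $\beta=2p+3$, Eq.~(\ref{law}) reaches the largest possible scale, $S\sim L$. Theorem 1 thus covers the whole algebraic growth. At $t=V^{-2}/L$ it gives $O(\ln^3L)$, whereas the first-order law predicts a positive power of $L$. The coupling is exponentially larger than the many-body level spacing, so ordinary perturbation theory of eigenstates does not apply.

Theorem 2 allows the length to diverge before $V\to0$. For example, Eq.~(\ref{law}) holds in that order of limits at $t=V^{-\theta}$ if $2<\theta<3$ and $p\ge4+300(\theta-1)/(3-\theta)$. We have not optimized the constants.

\emph{Single-particle states.}---Below, $C$ and $c$ are positive constants independent of $L$, and $\ell=\lceil\ln^2L\rceil$. A quantity is \emph{negligible} if it is $O(e^{-c\ell})$. It remains so when multiplied by any power of $L$. ``With high probability'' means with probability tending to one.

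Let $h_I$ be the one-particle Hamiltonian on an interval $I$, and $h=h_\Lambda$. Its eigenvalues $E_a$ are simple. Its normalized eigenfunctions $\psi_a$ are real, and the \emph{centre} $x_a$ is a site where $|\psi_a|$ is largest. Uniformly in $I$,
\begin{align}
\E\sum_a|\psi_a(x)\psi_a(y)|&\le Ce^{-c|x-y|},\label{KS}\\
\mathbb P\big(\min_{a\ne b}|E_a-E_b|\le g\big)&\le C|I|^2g .\label{Mi}
\end{align}
The first bound is the Kunz--Souillard localization estimate~\cite{KS,AWbook}. The second follows from Minami's inequality~\cite{Mi} by covering the spectrum with intervals of length $2g$.

With high probability, therefore, every eigenfunction of every $h_I$, $I\subseteq\Lambda$, is negligible at distance $\ge\ell$ from its centre, and all spacings of $h$ exceed $L^{-3}$. We call the eigenfunctions of $h$ \emph{modes}. At most $r+3\ell$ modes are centred in $r$ consecutive sites. A mode centred at distance $>\ell$ from $\Lambda\setminus I$ has an energy negligibly close to an eigenvalue of $h_I$, and distinct modes give distinct eigenvalues. Conversely, an eigenfunction of $h_I$ with such a centre is negligibly close to a mode, up to sign.

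\emph{Joint distribution of levels.}---We need the joint law of several energies whose eigenfunctions may overlap. Aizenman and Warzel bounded it for eigenfunctions with distinct profiles $\psi_a^2$~\cite{AW}. The next lemma supplies that condition. Klopp used a related comparison of two profiles~\cite{Klopp}. For energies $e_1,\dots,e_n$, let $g=\min(1,\min_{i\ne j}|e_i-e_j|)$.

\medskip
\noindent\textbf{Lemma.} \emph{Fix $0<\epsilon<1$. For large $L$ and $I\subseteq\Lambda$ with $|I|\ge\ell$, the following event $G_I$ has probability at least $1-L^{-10}$. Take any $n\le6$ eigenfunctions of $h_I$ with $g\ge L^{-4}$, and real $\lambda_i$ with $\max_i|\lambda_i|=1$. Then each of the two sublattices contains a site $y$ with}
\begin{equation}\label{prof}
\Big|\sum_i\lambda_i\psi_i(y)^2\Big|\ge L^{-\epsilon}g^{n-1}/|I| .
\end{equation}

\noindent\emph{Proof.} First regard the $E_i$, the $\lambda_i$ and the initial values $v_i=(\psi_i(0),\psi_i(-1))$ as fixed bounded data. Solve
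\[
\psi_i(r+1)=(\phi_r-E_i)\psi_i(r)-\psi_i(r-1).
\]
Then $Q=\sum_i\lambda_i\psi_i(2n)^2$ is a polynomial of degree at most $4n$ in $\phi_0,\dots,\phi_{2n-1}$. The coefficient of $\phi_r^2$ in $\psi_i(r+2)^2$ is $(\phi_{r+1}-E_i)^2\psi_i(r)^2$. Hence the coefficient of $\phi_2^2\phi_4^2\cdots\phi_{2n-2}^2$ in $Q$ is
\[
\sum_i\lambda_i\psi_i(2)^2\prod_{j=1}^{n-1}(\phi_{2j+1}-E_i)^2 .
\]
Differentiate once in each $\phi_{2j+1}$, and set these variables equal to the $n-1$ energies other than a chosen $E_i$. The result is $2^{n-1}\lambda_i\psi_i(2)^2\prod_{j\ne i}(E_j-E_i)$. For $\phi_0=E_i$, one of the choices $\phi_1=E_i$, $\phi_1=E_i+1$ gives $|\psi_i(2)|\ge c|v_i|$. These operations are bounded linear functionals of $Q$, so on the cube of potentials
\[
\sup|Q|\ge c\,g^{n-1}\max_i|\lambda_i||v_i|^2 .
\]
The Remez inequality in several variables~\cite{BG} gives $\mathbb P(|Q|\le\delta\sup|Q|)\le C\delta^{1/4n}$.

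Suppose that $\max_i|\lambda_i||v_i|^2\ge1/(2|I|)$. Apply this estimate to $J$ consecutive stretches of $2n$ sites, conditioning each time on the earlier ones. Transfer matrices change $|v_i|$ by at most a factor $C_J$. So the probability that all $J$ values of $Q$ are at most a constant times the right side of Eq.~(\ref{prof}) is at most $C_JL^{-\epsilon J/4n}$.

Take a union over starting sites, both directions, and a grid of mesh $L^{-4n}$ in the $4n$ data. The grid has $O(L^{16n^2})$ points. For $\epsilon J/4n>16n^2+12$ the total probability is $o(L^{-10})$.

For actual eigenfunctions, choose $i$ with $|\lambda_i|=1$. Start at the centre of $\psi_i$ or at its neighbour, according to the required parity, and move towards the farther end of $I$. Then $|v_i|^2\ge1/|I|$. Rounding the data to the grid changes the values of $Q$ by $O(L^{-4n})$, far less than the threshold, and changes $g$ by a factor $1+o(1)$. $\square$
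\medskip

We let $\epsilon\to0$ slowly with $L$ and write $L^{o(1)}$ for the resulting deterministic factors. With high probability all the $G_I$ hold.

For sites $y_1,\dots,y_n$ and $f\ge0$, the spectral averaging of Ref.~\cite{AW} gives
\[
\E\sum_{a_1,\dots,a_n}\big|\det[\psi_{a_i}(y_j)^2]\big|\,f(E_{a_1},\dots,E_{a_n})\le\frac{n!\int f}{(2W)^n}.
\]
Indeed, the determinant is the Jacobian of the map from the $\phi_{y_j}$ to the energies, and a point has at most $n!$ nondegenerate preimages.

On $G_I$, all singular values of the $|I|\times n$ matrix $\psi_{a_i}(y)^2$ are at least $L^{-o(1)}g^{n-1}/|I|$, and the largest is at least $1/|I|$. By the Cauchy--Binet formula, the sum of the moduli of its maximal minors is at least the product of the singular values. Summing over the $y_j$, we obtain
\begin{multline}\label{dens}
\E\Big[1_{G_I}\sum_{a_1,\dots,a_n}f(E_{a_1},\dots,E_{a_n})\Big]\\
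\le L^{o(1)}|I|^{2n}\int\frac{f(e)\,d^ne}{g(e)^{(n-1)^2}}
\end{multline}
for $n\le6$ and $f\ge0$ supported where $g\ge L^{-4}$. The integral runs over $[-W-2,W+2]^n$.

Take $I=\Lambda$, $g\ge L^{-3}$ and $\Delta=L^{-90}$. Except with probability $L^{12+75-90+o(1)}$, every signed sum of at most six distinct mode energies satisfies
\begin{equation}\label{nonres}
|{\pm}E_{a_1}\pm\dots\pm E_{a_n}|\ge\Delta .
\end{equation}
All statements about a sample are made from now on within the high-probability events of this section.

\subsection{Dephasing at first and second order}

We use three facts about entanglement, with the Jordan--Wigner transformation providing the tensor products.

(a) For states at trace distance at most $\delta<1/2$, the conditional entropies $S(A|B)$ differ by at most $C\delta\ln(d_A/\delta)$, whatever the dimension of $B$~\cite{AF}. This includes ordinary entropies.

(b) A term $T$ of a Hamiltonian that acts on a subsystem of dimension $d$ changes the entanglement at a rate at most $C\|T\|\ln d$~\cite{SIE}.

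(c) A unitary $\sum_{\sigma=1}^{D}\Pi_\sigma\otimes U_\sigma$, with orthogonal projections $\Pi_\sigma$, changes the entanglement by at most $\ln D$. To see this, note that the right state is $\sum p_\sigma\rho_\sigma$ before and $\sum p_\sigma U_\sigma\rho_\sigma U_\sigma^\dagger$ after. Both entropies lie between $\sum p_\sigma S(\rho_\sigma)$ and that value plus $\ln D$.

Call a mode \emph{left} if $x_a\le0$ and \emph{right} otherwise. Let $\tilde S$ be the entanglement between these two sets. For any state of fixed particle number,
\begin{equation}\label{SS}
|S-\tilde S|\le C\ell .
\end{equation}
Indeed, after a negligible one-particle rotation, all but $C\ell$ modes are supported on their own side of the cut. The remaining modes change either entropy by at most $C\ell$.

\emph{Diagonal Hamiltonian.}---Let $\ket N$ be the Fock states of the modes and $E_N=\sum_aE_aN_a$. For an operator $O$ that moves at most three particles, let $\mathcal DO$ be its diagonal part. Let $\mathcal IO$ have off-diagonal elements $O_{NN'}/(E_N-E_{N'})$ and zero diagonal. Then $[H_0,\mathcal IO]=O-\mathcal DO$ and $\|\mathcal IO\|\le C\|O\|/\Delta$. For the bound, take a smooth odd function equal to $1/\omega$ for $|\omega|\ge\Delta$, whose Fourier transform has $L^1$ norm $C/\Delta$. By Eq.~(\ref{nonres}), $\mathcal IO$ is the integral of $e^{iH_0\tau}Oe^{-iH_0\tau}$ against this transform.

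We perform a Schrieffer--Wolff transformation~\cite{BDL}. Define
\begin{gather*}
U_2=\tfrac12[\mathcal IU,\,U+\mathcal DU],\qquad X=V\mathcal IU+V^2\mathcal IU_2,\\
\cE=H_0+V\mathcal DU+V^2\mathcal DU_2 .
\end{gather*}
As a commutator of two-body operators, $U_2$ moves at most three particles. We expand in $X$, using $\|U\|\le CL^2$ and the explicit form of $[H_0,X]$, and find
\begin{equation}\label{SW}
\|X\|\le CVL^{92},\qquad\|e^XHe^{-X}-\cE\|\le CV^3L^{186}.
\end{equation}
Thus $e^{-iHt}\Psi_0$ and $e^{-i\cE t}\Psi_0$ differ by $o(L^{-2})$ in norm. By (a), their entropies differ by $o(1)$.

Write $(aa'|bb')=\sum_{x\ne y}\psi_a(x)\psi_{a'}(x)\psi_b(y)\psi_{b'}(y)|x-y|^{-p}$. The diagonal elements of $U_2$ are $\sum_{N'\neq N}|U_{NN'}|^2/(E_N-E_{N'})$, so
\begin{align}
\mathcal DU&=\sum_{a<b}N_aN_b\,[(aa|bb)-(ab|ab)],\label{D1}\\
\mathcal DU_2&=\sum_{a\ne a'}\frac{P_{aa'}F_{aa'}^2}{E_a-E_{a'}}\nonumber\\
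&\quad+\sum P_{aa'}P_{bb'}\frac{[(aa'|bb')-(ab'|ba')]^2}{E_a+E_b-E_{a'}-E_{b'}} .\label{D2}
\end{align}
Here $P_{aa'}=N_a(1-N_{a'})$ and $F_{aa'}=\sum_bN_b[(aa'|bb)-(ab|ba')]$. The last sum runs over four distinct modes with $a<b$ and $a'<b'$.

A \emph{transition} is an ordered pair $\mu=(a,a')$ of distinct modes with $|x_a-x_{a'}|\le2\ell$. For all other distinct pairs, $\psi_a\psi_{a'}$ is negligible. A transition has a position $x_\mu=\min(x_a,x_{a'})$, a frequency $\omega_\mu=E_a-E_{a'}$, a dipole moment $d_\mu=\sum_xx\psi_a(x)\psi_{a'}(x)$ and a reverse $\bar\mu=(a',a)$. There are at most $C\ell^2$ transitions at each position.

\emph{Smooth terms.}---Call a mode \emph{deep} if $|x_a|>10\ell$, and put $y_0=-9\ell$. The deep left modes create the potential
\[
v(y)=\sum_{x_a<-10\ell}N_a\sum_{x\le y_0}\frac{\psi_a(x)^2}{(y-x)^p},\qquad y>y_0 .
\]
On the disc of radius $2^j$ about $y_0+3\cdot2^{j-1}$, the function $v$ is analytic and bounded by $CL$. On $[y_0+2^j,y_0+2^{j+1}]$, the $n$th term of its Taylor series is therefore at most $CL2^{-n}$. To specify $v$ up to any fixed inverse power of $L$, we need $O(\ln L)$ intervals, each with $O(\ln L)$ coefficients of $O(\ln L)$ digits.

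Let $\sigma_-$ list these digits and the occupations of the left modes that are not deep. It is a function of the left occupations $N_-$ and takes at most $e^{C\ln^3L}$ values. Define $\sigma_+$ from the right occupations $N_+$ in the same way.

We now sort the terms of Eqs.~(\ref{D1}) and (\ref{D2}), up to negligible errors. The terms of Eq.~(\ref{D1}) that cross the cut involve the deep left modes only through $v$. The same is true of $F_\mu$ for $x_\mu>0$, and the mirror statement holds for $x_\mu\le0$. A term of the last sum without deep modes on both sides is a function of $(\sigma_-,N_+)$ or of $(N_-,\sigma_+)$. Each remaining term consists of a transition $\mu$ containing a deep left mode and a transition $\nu$ containing a deep right mode, and its exchange amplitude is negligible. With enough digits we get
\[
t\cE=\Theta+f_1(\sigma_-,N_+)+f_2(N_-,\sigma_+)+o(L^{-2}),
\]
where the sum over such pairs is
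\begin{equation}\label{Theta}
\Theta=\sum_{\mu,\nu}K_{\mu\nu}P_\mu P_\nu,\qquad K_{\mu\nu}=\frac{s\,(\mu|\nu)^2}{\omega_\mu+\omega_\nu},
\end{equation}
and $s=V^2t=L^\beta$. All these operators commute. By (c) and Eq.~(\ref{SS}),
\begin{equation}\label{red}
|S(t)-S(\Phi)|\le C\ln^3L,\qquad\Phi=e^{-i\Theta}\Psi_0 .
\end{equation}
In particular, the entire first-order interaction contributes only $O(\ln^3L)$.

\subsection{Entanglement growth}

A transition carries no net charge, because its two modes are orthogonal. With $r=x_\nu-x_\mu$, Taylor expansion gives
\begin{equation}\label{dip}
(\mu|\nu)=-p(p+1)\frac{d_\mu d_\nu}{r^{p+2}}+O\Big(\frac{\ell^3}{r^{p+3}}\Big).
\end{equation}
Put $\kappa(u)=1/(|u|+\Delta)$. Since $|d_\mu|\le C\ell$, Eq.~(\ref{nonres}) implies
\begin{equation}\label{Kb}
|K_{\mu\nu}|\le L^{o(1)}s\,r^{-2p-4}\,\kappa(\omega_\mu+\omega_\nu).
\end{equation}
The integral of $\kappa$ over a bounded interval is $O(\ln L)$.

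The exponent can now be guessed. A transition at distance $R$ from the cut has about $R$ possible partners, and the best one is detuned by about $1/R$. Its phase $K\sim sR^{-2p-3}$ becomes of order one when $R\sim s^{1/(2p+3)}$. We turn this estimate into two bounds.

\emph{Upper bound.}---Let $I_x=[x-4\ell,x+4\ell]\cap\Lambda$. Let $\Omega_x$ list the differences of eigenvalues of $h_{I_x}$ that have modulus at least $L^{-4}$. The frequency of every transition at $x$ is negligibly close to a member of $\Omega_x$. For the positions $x<0<y$ that occur in $\Theta$, the lists $\Omega_x$ and $\Omega_y$ are independent.

For fixed $u$, Eq.~(\ref{dens}) with $n=2$ gives
\begin{align*}
\E\Big[1_{G_{I_y}}\sum_{w\in\Omega_y}\kappa(u+w)\Big]
&\le L^{o(1)}\!\!\int_{L^{-4}\le|w|\le C}\!\!\frac{\kappa(u+w)}{|w|}\,dw\\
&\le L^{o(1)}/|u| ,
\end{align*}
where we split the integral at $|w|=|u|/2$. Equation~(\ref{Mi}) gives $\E\sum_{u\in\Omega_x}|u|^{-1}\le L^{o(1)}$. There are at most $r$ pairs of positions at separation $r$. So Eq.~(\ref{Kb}) and Markov's inequality show that, for any given $R\ge1$, with high probability
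\begin{equation}\label{far}
\sum_{|x_\mu|,|x_\nu|\ge R}|K_{\mu\nu}|\le L^{o(1)}sR^{-2p-2}.
\end{equation}
By (b), these terms change $\tilde S$ by at most $C$ times this sum. The terms with $|x_\mu|<R$ are controlled by $R+C\ell$ left occupations, and the rest by as many right occupations. By (c) and Eq.~(\ref{SS}),
\[
S(\Phi)\le C(R+\ell)+L^{o(1)}sR^{-2p-2}.
\]
For $\beta<0$ we take $R=1$, and for $\beta>0$ we take $R=s^{1/(2p+3)}$. With Eq.~(\ref{red}), this proves the first claim of Theorem 1 and the upper bound in the second.

\emph{Lower bound.}---Let $\beta>0$ and fix a small $\gamma>0$. Define $R$ and $\eta$ by
\begin{equation}\label{par}
sR^{-2p-3}=L^{-10\gamma},\qquad\eta=L^{-8\gamma}/R .
\end{equation}
For small enough $\gamma$, both $L/R$ and $RL^{-12\gamma}$ are positive powers of $L$. We will find many disjoint, almost isolated pairs of transitions that are detuned by at most $\eta$.

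Place $m=\lfloor R/40\ell\rfloor$ disjoint \emph{cells} $[z-15\ell,z+15\ell]$ in $[-2R,-R]$, and as many in $[R,2R]$. The \emph{core} of a cell is $A=[z-5\ell,z+5\ell]$. A core is \emph{regular} if $G_A$ holds and all spacings of $h_A$ exceed $\ell^{-3}$. A cell is regular if its core is, and if the same two conditions hold for the cell. By Eq.~(\ref{Mi}) this has probability $1-O(1/\ell)$.

In each core, select the eigenfunction $\psi_a$ of $h_A$ with the largest $|\psi_a(z)|$. Then select $a'\ne a$ with the largest $|d_{aa'}|$, and put $w_A=E_a-E_{a'}$. In a regular core this pair has three properties.

First, $|d_{aa'}|\ge L^{-o(1)}$. The sum $\sum_{b\ne a}d_{ab}^2$ is the variance of the position in $\psi_a$. That variance is at least the product of the weights of $\psi_a$ on the two sublattices, and Eq.~(\ref{prof}) with $n=1$ bounds each weight below. Both eigenfunctions are then centred within $3\ell$ of $z$, so they define a transition of $h$ up to negligible errors.

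Second, each of the four values of $(N_a,N_{a'})$ has probability at least $L^{-o(1)}$ in $\Psi_0$. For a unit vector $(\alpha,\alpha')$ we have, at every site,
\[
|\alpha\psi_a+\alpha'\psi_{a'}|\ge|\alpha^2\psi_a^2-\alpha'^2\psi_{a'}^2| .
\]
Equation~(\ref{prof}) with $n=2$ shows that every such combination has weight at least $L^{-o(1)}$ on each sublattice. Hence the eigenvalues $\nu_1,\nu_2$ of the two-mode correlation matrix lie in $[L^{-o(1)},1-L^{-o(1)}]$. The reduced state is Gaussian, with eigenvalues $\nu_1\nu_2$, $\nu_1(1-\nu_2)$, $(1-\nu_1)\nu_2$ and $(1-\nu_1)(1-\nu_2)$. The claim follows.

Third, on the event that the core is regular, $w_A$ has a density at most $L^{o(1)}$, by Eq.~(\ref{dens}).

\emph{Counting resonances.}---Call a left core $A$ and a right core $B$ \emph{resonant} if both cells are regular and $|w_A-w_B|\le\eta$. The cells are independent and identically distributed. Dividing the range of $w_A$ into $C/\eta$ bins and using the Cauchy--Schwarz inequality, we see that the probability $q$ of a resonance is at least $c\eta$.

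The number of resonant pairs has mean $m^2q$. By the density bound, its variance is at most $m^2q(1+m\eta L^{o(1)})\le2m^2q$. With high probability there are therefore at least
\begin{equation}\label{count}
cm^2\eta=RL^{-8\gamma-o(1)}
\end{equation}
resonant pairs.

For such a pair, let $\mu$ be the selected transition in $A$ and $\nu$ the \emph{reverse} of the selected transition in $B$. They contribute $K(P_\mu P_\nu-P_{\bar\mu}P_{\bar\nu})$ to $\Theta$, with $K=K_{\mu\nu}$. We discard the pairs with $|w_A-w_B|<\eta L^{-\gamma}$, whose mean number is at most $m^2\eta L^{-\gamma+o(1)}$. For the others, Eqs.~(\ref{dip}) and (\ref{par}) give
\begin{equation}\label{Kw}
L^{-2\gamma-o(1)}\le|K|\le L^{-\gamma+o(1)} .
\end{equation}

\emph{Isolation.}---A transition is \emph{near} a core if its position is within $9\ell$ of the middle of the core. Let $Y_{AB}$ be the sum of $|K_{\mu'\nu'}|$ over all terms with $\mu'$ near $A$ or $\nu'$ near $B$, omitting $(\mu,\nu)$ and $(\bar\mu,\bar\nu)$. We claim that, within the events of the first section,
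\begin{equation}\label{Y}
\E\big[Y_{AB}\,1_{\rm resonant}\big]\le\eta L^{-10\gamma+o(1)} .
\end{equation}
All these terms have $r\ge R$, and $s\sum_{r\ge R}r^{-2p-4}\le CL^{-10\gamma}$. By Eq.~(\ref{Kb}), it suffices to bound the mean of $1_{\rm resonant}\,\kappa(\omega_{\mu'}+\omega_{\nu'})$ by $\eta L^{o(1)}$, for fixed positions of $\mu'$ and $\nu'$. We replace the frequencies by the corresponding local ones before averaging. Up to exchanging left and right, there are three cases.

(i) $\nu'$ is near $B$ and differs from $\nu$ and $\bar\nu$. Fix all potentials on the left, which fixes $w_A$ and the list $\Omega_{x_{\mu'}}$. The frequencies $\omega_\nu$ and $\omega_{\nu'}$ are linearly independent combinations of three or four eigenvalues of the cell around $B$. In a regular cell, Eq.~(\ref{dens}) bounds their joint density by $L^{o(1)}$. Integration over $\omega_\nu$ gives $C\eta$, and integration over $\omega_{\nu'}$ gives $O(\ln L)$.

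(ii) $\nu'$ is $\nu$ or $\bar\nu$, and $\mu'$ is not near $A$. Then $I_{x_{\mu'}}$ is disjoint from $A$, so $\Omega_{x_{\mu'}}$, $w_A$ and $w_B$ are independent. We keep only the regularity of the two cores. Integrating first over $w_A$ and then over $w_B$ gives $\eta L^{o(1)}$.

(iii) The term is $(\mu,\bar\nu)$ or $(\bar\mu,\nu)$. Its denominator has modulus $|w_A+w_B|\ge\ell^{-3}$, up to a negligible error, and $q\le\eta L^{o(1)}$.

This proves Eq.~(\ref{Y}). We discard the pairs with $Y_{AB}>L^{-5\gamma}$, whose mean number is at most $m^2\eta L^{-5\gamma+o(1)}$. With high probability, the number of surviving pairs is still of the order in Eq.~(\ref{count}). No two of them share a core, since the coupling (\ref{Kw}) of one would appear in the sum $Y$ of the other.

\emph{Entropy of the pairs.}---Take a surviving pair. The terms of $\Theta$ with neither transition near $A$ or $B$ act outside both cores, up to negligible errors. The state of $A\cup B$ in $\Phi$ is therefore within $CL^{-5\gamma}$ of the pure state
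\[
\chi=e^{-iK(P_\mu P_\nu-P_{\bar\mu}P_{\bar\nu})}\ket A\ket B .
\]
Here $\ket A$ and $\ket B$ are the initial states of the cores, and the $P$'s are built from the core eigenfunctions.

Let $\pi_A=1-\ket A\langle A|$, and similarly for $B$. Then $\pi_A\pi_B\chi=-iKT+O(K^2)$, where
\[
T=\pi_AP_\mu\ket A\otimes\pi_BP_\nu\ket B-\pi_AP_{\bar\mu}\ket A\otimes\pi_BP_{\bar\nu}\ket B .
\]
The Gram matrix of the two vectors on $A$ is the covariance matrix of $P_\mu$ and $P_{\bar\mu}$. By the second property above, its eigenvalues are at least $L^{-o(1)}$, and the same holds on $B$. So $T$ has a Schmidt coefficient $\tau\ge L^{-o(1)}$.

Restrict the coefficient matrix of $\chi$ to $\ket A$, $\ket B$ and the corresponding Schmidt vectors of $T$. The resulting $2\times2$ determinant has modulus $|K|\tau+O(K^2)$. It is bounded by the second Schmidt coefficient of $\chi$, whose square is a lower bound for the entanglement of $\chi$. By Eq.~(\ref{Kw}) and (a), the entropies in $\Phi$ satisfy
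\begin{equation}\label{pair}
S_A+S_B-2S_{AB}\ge L^{-4\gamma-o(1)} .
\end{equation}

Let $\mathbf A$ and $\mathbf B$ be the unions of the surviving left and right cores. Monotonicity of mutual information and subadditivity of conditional entropy give
\begin{align*}
2S(\Phi)&\ge I(\mathbf A:\mathbf B)\ge-S(\mathbf A|\mathbf B)-S(\mathbf B|\mathbf A)\\
&\ge\sum_{\rm pairs}(S_A+S_B-2S_{AB})\ge RL^{-12\gamma-o(1)} .
\end{align*}
Since $R\ge s^{1/(2p+3)}$ and $\gamma$ is arbitrarily small, Eq.~(\ref{red}) completes the proof of Theorem 1.

\subsection{Arbitrarily long chains}

To prove Theorem 2, we show that enlarging the chain changes $S(t)$ by at most $C\ell$. We keep the modes of $\Lambda$ and assign each outer site to its own side of the cut. By (a), Eq.~(\ref{SS}) remains valid uniformly in $\Lambda'$.

Let $U'$ contain the interactions within $\Lambda$ of range at most $L/100$. Up to a negligible operator, it is a sum of even monomials in modes whose centres span at most $L/50$. We drop that operator and construct $X$ and $\cE$ from $U'$. Equation~(\ref{SW}) then holds for $H_0+VU'$, and the monomials of $X$ and $\cE$ span at most $L/25$.

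The Hamiltonian of the long chain is
\[
H'=H_0+VU'+B_-+B_++T'.
\]
The operator $T'$ contains the interactions of range above $L/100$ that touch $\Lambda$ or join its two outer regions, together with the negligible operator. The norms of its terms sum to at most $CVL^{2-p}$. The operators $B_\pm$ contain the remaining terms that involve an outer site on the right or on the left.

The part of $B_\pm$ that touches $\Lambda$ has bounded norm and lies within $L/100$ of an end. The rest commutes with $X$. Hence
\[
e^XB_\pm e^{-X}=B_\pm+[X,B_\pm]+\tfrac12[X,[X,B_\pm]]+O(V^3L^{276}).
\]
Up to negligible errors, the three displayed terms involve only outer sites and modes centred beyond $\pm L/2$.

Let $\cE_\times$ collect the monomials of $\cE$ that contain both left and right modes. We have shown that
\[
e^XH'e^{-X}=\cE_\times+H_-+H_++\mathcal R,
\]
where $H_\pm$ act on one side only and commute with $\cE_\times$. The remainder $\mathcal R$ is a sum of terms that each act on at most $CL$ modes and sites. Their norms sum to at most $C(V^3L^{276}+VL^{2-p})$. By our assumptions on $M$ and $p$, this is $O(L^{-2}/t)$.

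The state $\Xi(t)=e^{it\cE_\times}e^Xe^{-iH't}\Psi_0$ evolves under $H_-+H_+$ plus a conjugate of $\mathcal R$ with the same bounds. It is thus within $O(L^{-2})$ of $\Xi_0=e^{-it(H_-+H_+)}\Psi_0$. By (b),
\[
\tilde S(\Xi)=\tilde S(\Psi_0)+o(1)=\tilde S(\Xi_0)+o(1).
\]
The true state is $e^{-X}e^{-it\cE_\times}\Xi$, and this unitary acts only on $\Lambda$. The change it causes in $\tilde S$ equals the change in the entropy of the left modes conditioned on the outer left sites. By (a), we may replace $\Xi$ by $\Xi_0$ in that change and omit $e^{-X}$, at a cost $o(1)$ independent of $\Lambda'$. Since $H_\pm$ commute with $\cE_\times$,
\[
\tilde S(e^{-iH't}\Psi_0)=\tilde S(e^{-it\cE_\times}\Psi_0)+o(1).
\]
The first term on the right does not depend on $\Lambda'$, and the identity includes the case $\Lambda'=\Lambda$. Equation~(\ref{SS}) and Theorem 1 now give Theorem 2.

\section{Conclusions}

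In the weakly coupled regimes treated here, a disordered chain with interactions $V/r^p$ becomes entangled in two stages. First-order dephasing involves many particles but produces at most a polylogarithmic entropy. Beyond the time $V^{-2}$, nearly resonant pairs of dipoles produce the power law $(V^2t)^{1/(2p+3)}$. An entropy $L^a$ with $0<a<1$ is reached on the time scale $V^{-2}L^{(2p+3)a}$, rather than $V^{-1}L^{(p+1)a}$.

For Coulomb and dipolar interactions, the proof requires $V$ to decrease as a high power of the length. Extending it to an infinite chain with small $p$ would require control of rare resonant regions, and we leave this open. The theorems make no claim about $t\to\infty$ at fixed $V$, where such regions may destroy localization~\cite{DRH}. Nor do they cover the short chains at moderate coupling simulated in Refs.~\cite{Pino,Deng}. They do show that the exponent $1/(p+1)$ is not the asymptotic one in the weak-coupling limit for which it was derived.

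\end{document}
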